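\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathbf U}\newcommand{\B}{\mathbf B}
\newcommand{\one}{\mathbf 1}\newcommand{\Ai}{\mathbf A_\infty}
\newcommand{\cA}{\mathcal A}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\m}{\mathfrak m}
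\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\en}{end}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\udim}{\underline{dim}}

\title[Affine canonical bases by counting]{Affine canonical bases by counting representations of tame quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Xiao and Zhang used the representations of a tame quiver to construct a PBW basis, a monomial basis and finally the canonical basis of the positive part of a quantum affine algebra of symmetric type. We give a short proof of their theorem. We let the size of the ground field tend to infinity and neglect sets of representations of small volume. Triangularity then follows from one inequality for the Hall product, and the inner products of the imaginary root vectors are squeezed between two volumes that tend to $1$. The PBW basis turns out to be a basis over $\Z[v,v^{-1}]$.
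\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\para{0.1} Let $\U$ be the positive part of a quantized enveloping algebra. For a Dynkin quiver, Lusztig \cite{L1} reached the canonical basis of $\U$ in three steps. The representations of the quiver give a PBW basis. When ordered by the dimensions of the orbits, this basis is unitriangularly related to a basis of monomials in the Chevalley generators. Linear algebra then converts it into a bar-invariant basis.

\para{0.2} Lin, Xiao and Zhang \cite{LXZ} extended these steps to every tame quiver without oriented cycles. Their theorem has two parts.
\begin{itemize}
\item[(I)] Certain ordered products $E^c$, built from the preprojective modules, the non-homogeneous tubes, an embedded Kronecker quiver and the preinjective modules, form a $\Q[v,v^{-1}]$-basis of the integral form. For the order given by the dimensions of the extension varieties, they are unitriangularly related to monomials $\m_c$. They therefore determine a bar-invariant basis.
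\item[(II)] Orthogonalizing the imaginary root vectors and passing to Schur functions gives an almost orthonormal basis $\{e^c\}$. The bar-invariant basis that it determines is the canonical basis.
\end{itemize}
These are 7.6, 8.4, 8.5 and 9.4.4--9.4.7 in the arXiv version of \cite{LXZ}, whose numbering we use. We prove both parts, for the same elements $E^c$ and $e^c$, in Theorems \ref{thm:I} and \ref{thm:II}. One assertion made on the way to \cite[9.4.5]{LXZ} needs a correction, which is explained in 6.4.

\para{0.3} Lusztig \cite{L2} described the affine canonical basis by perverse sheaves. An algebraic description through the braid group action is due to Beck, Chari and Pressley \cite{BCP} and to Beck and Nakajima \cite{BN}; Shoji and Zhou \cite{SZ} give monomial bases in that setting. Cyclic quivers were treated by Deng, Du and Xiao \cite{DDX}, and the Kronecker quiver by McGerty \cite{Mc}.

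The closest work after \cite{LXZ} is that of Xiao, Xu and Zhao \cite{XXZ}. They enlarge the composition algebra by the modules of the non-homogeneous tubes and construct a generic form and a PBW basis of the larger algebra. From it they obtain $\Z[v,v^{-1}]$-bases of the composition algebra, and they match the resulting bar-invariant basis with Lusztig's list of perverse sheaves. We do not reprove that geometric description, for which see also \cite{Li,WX}.

Our proof needs no commutation relations between root vectors, no braid group action, no enlarged algebra, no Hall polynomials outside a single tube and no classification of perverse sheaves. It quotes no result proved in \cite{LXZ}, \cite{DDX} or \cite{XXZ}. The canonical basis enters only through properties that hold in every symmetric Kac--Moody type, and part (I) does not use it at all.

Several ideas are borrowed. The bases are those of \cite{LXZ} and \cite{DDX}. The use of \eqref{eq:mass} and the recursion in Lemma \ref{lem:int} follow Reineke \cite{Re}. Lemma \ref{lem:peel} is a numerical form of the distinguished words of \cite{R2,DD,DDX}. Characters of symmetric groups appear on square-free modules in \cite{L2}. Orthogonal complements are used to split Hall algebras in \cite{SV,H}. Recognizing canonical basis elements by their norms is the method of \cite[14.2]{L3} and \cite{BCP,BN}.

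\para{0.4} Section 1 lists the facts that we quote. Section 2 contains the volume estimates. Section 3 shows that the root vectors are integral, and Section 4 treats a tube. Part (I) is proved in Section 5 and part (II) in Section 6.

\section{Ringel--Hall algebras and tame quivers}

\para{1.1} Let $Q$ be a connected quiver of extended Dynkin type without oriented cycles, with vertex set $Q_0$. Modules are finite dimensional representations of $Q$ over $\F_q$. We write $\lr{-,-}$ for the Euler form, on dimension vectors or on modules, and put
$$\hom(M,N)=\dim\Hom(M,N),\qquad \en M=\hom(M,M),\qquad a_M=|\Aut M|.$$
Let $v=\sqrt q$. The twisted Ringel--Hall algebra $\cH_q$ consists of the finitely supported real functions on isomorphism classes of modules. Its product, inner product and coproduct are
\begin{gather*}
(x*y)(L)=\sum_{N\subseteq L}v^{\lr{L/N,N}}x(L/N)y(N),\qquad
(x,y)=\sum_M\frac{x(M)y(M)}{a_M},\\
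r(x)(M,N)=\frac{v^{-\lr{M,N}}}{|\Ext^1(M,N)|}\sum_{\xi\in\Ext^1(M,N)}x(L_\xi),
\end{gather*}
where $L_\xi$ is the middle term of $\xi$. The weight of a function is the dimension vector on which it is supported.

Let $\lr M$ be $v^{\en M}$ times the characteristic function of $M$. (The element $u_{[M]}$ of \cite{LXZ} is $v^{\dim M}$ times that function.) If $\Hom(N,M)=0=\Ext^1(M,N)$, then the definitions give
\begin{equation}\label{eq:sum}
\lr M*\lr N=\lr{M\oplus N},\qquad
(\lr{M\oplus N},\lr{M\oplus N})=(\lr M,\lr M)(\lr N,\lr N).
\end{equation}
Number the vertices so that all arrows increase, and let $S_i$ be the simple modules. A module of dimension vector $\alpha$ has a unique filtration with successive quotients $\alpha_1S_1,\alpha_2S_2,\dots$. Hence
$$\one_\alpha:=\lr{\alpha_1S_1}*\lr{\alpha_2S_2}*\cdots$$
is the constant function $v^{\lr{\alpha,\alpha}}$ on these modules.

\para{1.2} For an indeterminate $v$, put $\cZ=\Z[v,v^{-1}]$, $\cA=\Q[v,v^{-1}]$ and $\Ai=\Q[[v^{-1}]]\cap\Q(v)$. Let $\U$ be the positive part of the quantized enveloping algebra of $Q$ over $\Q(v)$. A \emph{monomial} is a product of divided powers $E_i^{(k)}$ of the generators. The monomials are bar-invariant, and they span $\U_\cZ$ over $\cZ$ and $\U_\cA$ over $\cA$. A family is \emph{almost orthonormal} if its Gram matrix is the identity modulo $v^{-1}\Ai$.

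We quote the following facts. They hold also for the nilpotent representations of a cyclic quiver with at least two vertices.
\begin{itemize}
\item[(U1)] $\U$ has a nondegenerate symmetric form and a coproduct $r$ with $(x,yz)=(r(x),y\otimes z)$. The map $r$ is multiplicative for the product on $\U\otimes\U$ twisted by the symmetrized Euler form. The graded dimension of $\U$ is that of a polynomial ring with one variable for each positive real root and $|Q_0|-1$ variables for each imaginary root $n\delta$, $n\geq1$. See \cite[1.2, 33.1]{L3} and \cite[7.4]{K}.
\item[(U2)] There is a homomorphism $\U_\cZ\to\cH_q$ with $v\mapsto\sqrt q$ and $E_i^{(k)}\mapsto\lr{kS_i}$. It respects the forms and the coproducts \cite{R1,G}.
\item[(U3)] The canonical basis $\B$ is an almost orthonormal $\cZ$-basis of $\U_\cZ$ consisting of bar-invariant elements. Every monomial is an $\N[v,v^{-1}]$-combination of $\B$ \cite[14.2.3, 14.4.13]{L3}.
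\end{itemize}

Let $\cH$ be the $\Q(v)$-algebra of families $(x_q\in\cH_q)_q$ with finitely many weights, two families being identified if they agree for large $q$. By (U2) and nondegeneracy, $\U$ embeds in $\cH$. Likewise $\U\otimes\U$ embeds in the families of functions on pairs of modules. \emph{From now on $q$ is large, and all limits are taken as $q\to\infty$.}

The form on $\U$ is positive definite, in the sense that $(x,x)>0$ for large $q$ if $x\neq0$. Comparing terms of highest degree shows that any almost orthonormal basis of $\U$ is an $\Ai$-basis of
$$\cL=\{x\in\U\mid (x,x)\in\Ai\}.$$

\para{1.3} We use the standard structure of the module category; see \cite{DR,CB}, and \cite{FMV,He} for (T3). The defect of $M$ is $\partial M=\lr{\delta,M}$. A module $X$ is \emph{exceptional} if $\End X=\F_q$ and $\Ext^1(X,X)=0$.
\begin{itemize}
\item[(T1)] An indecomposable module is preprojective, regular or preinjective according as its defect is negative, zero or positive. The non-regular indecomposables are exceptional and correspond bijectively to the positive real roots of nonzero defect. They can be totally ordered, with the regular modules placed as one block after the preprojective and before the preinjective ones, so that $\Hom(Y,X)=0=\Ext^1(X,Y)$ whenever $X$ precedes $Y$.
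\item[(T2)] The regular modules form an exact abelian subcategory closed under extensions. It is a direct sum of tubes indexed by the closed points of $\mathbb P^1_{\F_q}$, and its simple objects are called quasi-simple. The non-homogeneous tubes $\cT_1,\dots,\cT_s$ lie at rational points. Each $\cT_i$ is equivalent to the category of nilpotent representations of a cyclic quiver with $r_i\ge2$ vertices, and the dimension vectors of its quasi-simples add up to $\delta$. We have $\sum(r_i-1)=|Q_0|-2$. Each positive real root of defect zero is the dimension vector of exactly one indecomposable, which lies in some $\cT_i$. A homogeneous tube at a point of degree $k$ has one quasi-simple, with dimension vector $k\delta$ and endomorphism ring $\F_{q^k}$.
\item[(T3)] There is an exact full embedding $F$ of the modules over the Kronecker quiver whose image is closed under extensions and contains the homogeneous tubes. It takes the two simple modules to non-regular indecomposables whose dimension vectors add up to $\delta$, and it takes regular modules to regular modules.
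\end{itemize}
All the combinatorial data here are independent of $q$. Thus a module $M$ without homogeneous summands makes sense for every $q$, the number $\en M$ is constant, and $a_M/q^{\en M}$ is a polynomial in $q^{-1}$ with constant term $1$. In particular these $\lr M$ are almost orthonormal. The letters $P$ and $I$ always denote a preprojective and a preinjective module.

\section{The volume of a set of representations}

\para{2.1} The \emph{volume} of a set of isomorphism classes is the sum of $1/a_M$ over the set. For $x\in\cH$, let $\vol(x)$ be the volume of the support of $x_q$, regarded as a function of $q$. For $x,y$ of the same weight, write
$$x\sim_d y\quad\text{if}\quad \vol(x),\ \vol(y)=O(q^{-d})\quad\text{and}\quad \vol(x-y)=o(q^{-d}).$$
This relation is transitive and is preserved by $\Q(v)$-linear combinations.

Let $g^L_{MN}$ count the submodules of $L$ isomorphic to $N$ with quotient isomorphic to $M$. Applying $(x,y*z)=(r(x),y\otimes z)$ to a constant function $x$ gives the familiar identity
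\begin{equation}\label{eq:mass}
\sum_L\frac{g^L_{MN}}{a_L}=\frac{q^{-\lr{M,N}}}{a_Ma_N}.
\end{equation}

\begin{lem}\label{lem:prod}
If $x\sim_dx'$ have weight $\alpha$ and $y\sim_{d'}y'$ have weight $\beta$, then $x*y\sim_{d+d'+\lr{\alpha,\beta}}x'*y'$.
\end{lem}

\begin{proof}
By \eqref{eq:mass}, $\vol(x*y)\le q^{-\lr{\alpha,\beta}}\vol(x)\vol(y)$. Apply this also to $x'*y'$ and to both terms of $x*y-x'*y'=(x-x')*y+x'*(y-y')$.
\end{proof}

\para{2.2} A module is \emph{square-free of type $\rho$}, for a partition $\rho$, if it is a direct sum of pairwise non-isomorphic homogeneous quasi-simples with dimension vectors $\rho_1\delta,\rho_2\delta,\dots$.

Let $\Sym$ be the Hopf algebra of symmetric functions over $\Q(v)$, with $h_\lambda,p_\lambda,s_\lambda,z_\lambda$ as in \cite[Ch.~I]{M}. Write $f=\sum_\rho f(\rho)p_\rho/z_\rho$. Then $h_n(\rho)=1$ for all $\rho\vdash n$, and $\sum_{\rho\vdash n}1/z_\rho=1$. Since the $p_k$ are primitive,
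\begin{equation}\label{eq:sym}
(fg)(\rho)=\sum f(\rho')g(\rho''),\qquad(\Delta f)(\rho',\rho'')=f(\rho'\cup\rho''),
\end{equation}
where the sum runs over the ways to split the list of parts of $\rho$ into two sublists.

We say that $x\in\cH$ \emph{has symbol} $f$ if it takes the value $f(\rho)$ on every square-free module of type $\rho$, for all $\rho$. Let $f^\circ$ be the function with symbol $f$ that vanishes on all other modules. We call $x$ \emph{regular} if it is supported on regular modules.

\begin{lem}\label{lem:vol}
\begin{enumerate}
\item If $X$ is exceptional, then $\one_{k\udim X}\sim_{k^2}\lr{kX}$.
\item The volume of the square-free modules of type $\rho$ tends to $1/z_\rho$. The volume of all modules of dimension vector $n\delta$ and that of the square-free ones both tend to $1$. Hence $x\sim_0f^\circ$ if $x$ has weight $n\delta$ and symbol $f$.
\item If $x,y$ are regular with symbols $f,g$, then $x*y$ is regular with symbol $fg$.
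\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbb E_\alpha$ be the space of representations of dimension vector $\alpha$, and let $G_\alpha$ be its base change group. The total volume is
$$|\mathbb E_\alpha|/|G_\alpha|=q^{-\lr{\alpha,\alpha}}(1+o(1)).$$
For $\alpha=k\udim X$, the single module $kX$ has this volume asymptotically, which gives (1).

There are $(1+o(1))q^k/k$ homogeneous tubes of degree $k$. So there are $(1+o(1))q^n/z_\rho$ square-free modules of type $\rho\vdash n$, each with $\prod(q^{\rho_i}-1)$ automorphisms. This gives (2).

The regular submodules of a square-free module are the sums of some of its quasi-simple summands. So (3) follows from \eqref{eq:sym}.
\end{proof}

\section{Integral root vectors}

Let $R_\alpha$ be the characteristic function of the regular modules of dimension vector $\alpha$.

\begin{lem}\label{lem:int}
All $\lr P$, $\lr I$ and $R_\alpha$ lie in $\U_\cZ$.
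\end{lem}

\begin{proof}
By (T1) and \eqref{eq:sum}, $\lr P$ and $\lr I$ are the ordered products of the $\lr{kX}$ over their isotypic components $kX$. For the same reason
$$\one_\alpha=\sum v^{n(P,\beta,I)}\lr P*R_\beta*\lr I,$$
where the sum is over $\udim P+\beta+\udim I=\alpha$ with $\partial\beta=0$, and the exponents are integers independent of $q$.

We show by induction on $\alpha$ that the elements $R_\alpha$ and $\lr{kX}$ of weight $\alpha$ lie in $\U_\cZ$. Expand each term of the sum into such factors. The terms with at least two nontrivial factors lie in $\U_\cZ$ by induction. At most one term has a single factor. It is $R_\alpha$ if $\partial\alpha=0$, and otherwise it is $\lr{kX}$ with $k^2=\lr{\alpha,\alpha}$ and $\udim X=\alpha/k$. Since $\one_\alpha$ is a monomial, this term lies in $\U_\cZ$ too.
\end{proof}

As in \cite{LXZ}, let $E_{n\delta}$ be the characteristic function of the modules $F(R)$, where $R$ is a regular Kronecker module of dimension vector $(n,n)$. Put $E_{\lambda\delta}=E_{\lambda_1\delta}*E_{\lambda_2\delta}*\cdots$. By (T3) and Lemma \ref{lem:vol}(3), $E_{\lambda\delta}$ is regular with symbol $h_\lambda$.

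\begin{cor}\label{cor:int}
$\U_\cZ$ contains $E_{n\delta}$, and it contains $\lr{kS}$ for every quasi-simple $S$ of a non-homogeneous tube.
\end{cor}

\begin{proof}
The functor $F$ induces a homomorphism of Hall algebras. By Lemma \ref{lem:int}, it takes the divided powers of the two Kronecker generators into $\U_\cZ$. By the same lemma for the Kronecker quiver, $E_{n\delta}$ is the image of a $\cZ$-combination of products of these.

If $L$ is regular of dimension vector $k\udim S$, then $\hom(S,L)\ge\lr{S,L}=k$. As $S$ is quasi-simple, $L$ contains $kS$ and so equals it. Hence $\lr{kS}=v^{k^2}R_{k\udim S}$.
\end{proof}

\section{The integral basis arising from a tube}

\para{4.1} Let $\cT$ be the category of nilpotent representations of the cyclic quiver with $r\ge2$ vertices and arrows $j\to j+1$. Write $t$ for the action of the arrows. Let $S_j[l]$ be the indecomposable with top $S_j$ and length $l$, so that $\rad S_j[l]=S_{j+1}[l-1]$. A module is \emph{aperiodic} if it has no direct summand $\bigoplus_jS_j[l]$ with $l\geq1$.

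Let $\U(\cT)$ be the quantum algebra of this quiver. Hall polynomials exist for $\cT$ \cite{R2,Gu}, so every element of $\U_\cZ(\cT)$ is a $\cZ$-combination of the $\lr L$.

\begin{lem}\label{lem:peel}
An aperiodic module $T\neq0$ has an aperiodic submodule $T'$ with $T/T'\cong kS_j$ for some $j$ and some $k\ge1$, such that
$$\en T=k^2+\en T'+\lr{kS_j,T'}.$$
Moreover $\lr{kS_j}*\lr{T'}\sim_{\en T}\lr T$.
\end{lem}

\begin{proof}
Let $l_j$ be the greatest length of an indecomposable summand with top $S_j$, or $0$ if there is none. By aperiodicity the $l_j$ are not all equal, so we can choose $j$ with $l_j>l_{j+1}=:\ell$. Write $T=A\oplus A'$, where $A$ collects the $k$ summands $S_j[l]$ with $l>\ell$. Put $T'=\rad A\oplus A'$.

The module $T'$ has no summand $S_j[l]$ with $l>\ell$, and each of its indecomposable summands of length at most $\ell$ already occurs in $T$. So $T'$ is aperiodic. Also no indecomposable summand of $T'$ maps onto a summand of $A$. So every map $T'\to T$ has image in $T'$, and $\hom(T',T)=\en T'$.

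We have $\hom(S_j[l],T)=\dim T_j-\dim t^lT_j$. The space $T_{j+1}$ is spanned by $tT_j$ and the generators of the summands with top $S_{j+1}$. For $l>\ell$ these generators are killed by $t^{l-1}$, so $t^{l-1}T_{j+1}=t^lT_j$. Therefore
$$\hom(S_j[l],T)-\hom(S_{j+1}[l-1],T)=\dim T_j-\dim T_{j+1}=\lr{S_j,T}.$$
Summing over the summands of $A$ gives $\en T-\en T'=k\lr{S_j,T}$, which is the stated formula.

Now take $M=kS_j$ and $N=T'$ in \eqref{eq:mass}. The right side is $q^{-\en T}(1+o(1))$, and so is $1/a_T$. Since $g^T_{MN}\ge1$, we get $g^T_{MN}=1$ for large $q$, and the other extensions have volume $o(q^{-\en T})$. By the formula for $\en T$, the value of $\lr{kS_j}*\lr{T'}$ at $T$ is $v^{\en T}$.
\end{proof}

Define monomials of $\U(\cT)$ by $w_0=1$ and $w_T=\lr{kS_j}*w_{T'}$. Lemmas \ref{lem:prod} and \ref{lem:peel} give $w_T\sim_{\en T}\lr T$, that is,
\begin{equation}\label{eq:w}
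w_T\in\lr T+\sum_{\en L>\en T}\cZ\lr L.
\end{equation}

\begin{prop}\label{prop:tube}
\begin{enumerate}
\item For each aperiodic $T$ there is a unique $E_T\in\U(\cT)$ such that $E_T-\lr T$ vanishes on all aperiodic modules. The $E_T$ form a $\cZ$-basis of $\U_\cZ(\cT)$, and $E_T\sim_{\en T}\lr T$.
\item The $E_T$ are almost orthonormal.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Every module is uniquely the sum of an aperiodic module and blocks $\bigoplus_jS_j[l]$ of dimension vector $l\delta$. There is one indecomposable for each positive real root, and there are $r$ for each $l\delta$. So by (U1) the aperiodic modules of each weight are as many as the dimension of $\U(\cT)$ in that weight.

By \eqref{eq:w}, the matrix of coefficients of the $w_T$ at the aperiodic $\lr L$ is unitriangular over $\cZ$. Hence the $w_T$ form a basis, and an element of $\U(\cT)$ is determined by its aperiodic coefficients. Inverting the matrix gives elements $E_T\in w_T+\sum_{\en T'>\en T}\cZ w_{T'}$ with the required properties.

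(2) Let $b$ belong to the canonical basis of $\U(\cT)$. Its coefficients in the $\lr L$ lie in $\cZ$, and $(b,b)\to1$. Hence
$$b\in\pm\lr{L_b}+\sum_Lv^{-1}\Z[v^{-1}]\lr L$$
for a unique $L_b$. By almost orthogonality, distinct $b$ give distinct $L_b$.

Write $b=\sum c_Tw_T$. The $c_T$ are invariant under the bar involution. Choose $T$ with $c_T\ne0$ and $\en T$ minimal. By \eqref{eq:w}, $c_T$ is the coefficient of $\lr T$ in $b$, so it lies in $\Z[v^{-1}]$. It is therefore a nonzero constant, which forces $L_b=T$.

Thus $b\mapsto L_b$ is a bijection onto the aperiodic modules. The matrix expressing the $b$ in the $E_T$ consists of their aperiodic coefficients, so it is a signed permutation matrix modulo $v^{-1}\Z[v^{-1}]$. Now (2) follows from (U3).
\end{proof}

The $E_T$ are the PBW basis of \cite{DDX}, which has the property characterizing them in (1).

\para{4.2} We return to $Q$. The inclusion of $\cT_i$ preserves products, inner products and volumes. By Corollary \ref{cor:int} it takes $\U_\cZ(\cT_i)$ into $\U_\cZ$. Call $T=\bigoplus_iT^{(i)}$ aperiodic if each $T^{(i)}\in\cT_i$ is aperiodic, and put
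$$E_T=E_{T^{(1)}}*\cdots*E_{T^{(s)}}.$$
There are no maps or extensions between distinct tubes. So the $E_T$ form an almost orthonormal basis of the subalgebra $\cR^a\subset\U$ generated by the $\lr S$, for $S$ quasi-simple in a non-homogeneous tube.

Let $\m_T$ be the monomial of $\U$ obtained from $w_{T^{(1)}}*\cdots*w_{T^{(s)}}$ by replacing each factor $\lr{kS}$ with $\one_{k\udim S}$. Lemmas \ref{lem:prod} and \ref{lem:vol}(1), with the formula for $\en T$ in Lemma \ref{lem:peel}, give
\begin{equation}\label{eq:mT}
\m_T\sim_{\en T}E_T\sim_{\en T}\lr T.
\end{equation}

\section{Integral and bar-invariant bases of the composition algebra}

\para{5.1} Let $\cM$ be the set of pairs $c=(M,\lambda)$, where $M=P\oplus T\oplus I$ with $T$ aperiodic and $\lambda$ is a partition of some $n\ge0$. The weight of $c$ is $\udim M+n\delta$. We only compare indices of the same weight. Put
\begin{gather*}
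E^c=\lr P*E_T*E_{\lambda\delta}*\lr I,\qquad
\m_c=\m_P*\m_T*(\one_{\lambda_1\delta}*\one_{\lambda_2\delta}*\cdots)*\m_I,\\
d(c)=\en M+\lr{P,n\delta}+\lr{n\delta,I}.
\end{gather*}
Here $\m_P$ and $\m_I$ are the ordered products of the $\one_{k\udim X}$ over the isotypic components $kX$. Thus $\m_c$ is a monomial, and $E^c\in\U_\cZ$ by Section 3 and 4.2.

For $f\in\Sym$ of degree $n$, let $N(M,f)=\lr P*\lr T*f^\circ*\lr I$. By \eqref{eq:sum}, this function has the value $v^{d(c)}f(\rho)$ at $M\oplus H$ for $H$ square-free of type $\rho$, and it vanishes elsewhere. Since $a_{M\oplus H}=a_Ma_Hq^{\lr{P,n\delta}+\lr{n\delta,I}}$, we have
\begin{equation}\label{eq:stratum}
\vol\{M\oplus H\mid H\text{ square-free of type }\rho\}=q^{-d(c)}(1/z_\rho+o(1)).
\end{equation}
We now multiply the relations of Lemma \ref{lem:vol} and \eqref{eq:mT}, using Lemma \ref{lem:prod}. By (T1) and (T2), the levels of the factors and the Euler forms between them add up to $d(c)$. Hence
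\begin{equation}\label{eq:lead}
\m_c\sim_{d(c)}E^c\sim_{d(c)}N(M,h_\lambda).
\end{equation}

\begin{rem}
The order given by $d$ is the geometric order of \cite{LXZ}. Over $\overline\F_q$, their extension variety $\cO_c\subset\mathbb E_\alpha$ consists of the modules filtered by $P$, the $T^{(i)}$, regular modules of dimension vectors $\lambda_j\delta$ in the image of $F$, and $I$. The variety of such filtered modules has dimension $\dim G_\alpha-d(c)$, by the usual dimension count corresponding to \eqref{eq:mass}. The modules $M\oplus H$ already form an $n$-parameter family of orbits of dimension $\dim G_\alpha-d(c)-n$ in $\cO_c$. So $\dim\cO_c=\dim G_\alpha-d(c)$.
\end{rem}

\begin{prop}\label{prop:basis}
The $E^c$ form a $\Q(v)$-basis of $\U$ and an $\cA$-basis of $\U_\cA$. An element $x\in\U$ of a given weight has $\vol(x)=o(q^{-d})$ if and only if it is a combination of the $E^c$ with $d(c)>d$.
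\end{prop}

\begin{proof}
Let $x=\sum a_cE^c$ be a nontrivial combination of one weight, and let $d_0$ be the least $d(c)$ with $a_c\neq0$. By \eqref{eq:lead},
\begin{equation}\label{eq:top}
x\sim_{d_0}\sum_MN(M,f_M),\qquad f_M=\sum_\lambda a_{(M,\lambda)}h_\lambda,
\end{equation}
where only the indices with $d(c)=d_0$ are taken. Some $f_M(\rho)$ is a nonzero rational function, and the $N(M,f_M)$ have disjoint supports. So \eqref{eq:stratum} shows that $q^{d_0}\vol(x)$ stays between two positive constants. In particular the $E^c$ are linearly independent.

Count $\cM$ as in Proposition \ref{prop:tube}. Each positive real root contributes one variable, and each $n\delta$ contributes $\sum(r_i-1)+1=|Q_0|-1$ variables. By (U1) the $E^c$ form a basis, and the statement on volumes follows.

Finally let $x\in\U_\cA$. There are positive integers $D$ and $k$ such that $Dv^kx$ has integer values whenever $q$ is a square, because this holds for monomials. By \eqref{eq:stratum} and \eqref{eq:top}, for each large $q$ and each $\rho$, the function $x$ takes the value $v^{d_0}f_M(\rho)$ at some module. A rational function over $\Q$ with integer values at infinitely many integers is a polynomial. Hence all $f_M(\rho)$ lie in $\cA$, and so do the $a_c$ with $d(c)=d_0$. Subtract these terms from $x$ and repeat.
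\end{proof}

\para{5.2} The next lemma is Lusztig's linear algebra step, stated with rational coefficients.

\begin{lem}\label{lem:bar}
Let $\{x_c\}$ be a basis of a weight space of $\U$. Suppose that $\m_c\in x_c+\sum_{c'\prec c}\Q(v)x_{c'}$ for some partial order $\prec$. Then, for each $c$, exactly one element lies in both
$$\m_c+\sum_{c'\prec c}\Q[v+v^{-1}]\,\m_{c'}\qquad\text{and}\qquad x_c+\sum_{c'\prec c}v^{-1}\Ai\,x_{c'}.$$
This element is bar-invariant and lies in $\U_\cA$.
\end{lem}

\begin{proof}
We have $\Q(v)=\Q[v+v^{-1}]\oplus v^{-1}\Ai$. Run downwards through the $c'\prec c$. At each step the condition on the coefficient of $x_{c'}$ determines the coefficient of $\m_{c'}$.
\end{proof}

\begin{thm}\label{thm:I}
Both $\{E^c\}$ and $\{\m_c\}$ are $\cA$-bases of $\U_\cA$, and
$$\m_c\in E^c+\sum_{\dim\cO_{c'}<\dim\cO_c}\cA E^{c'}.$$
Let $\cL'=\bigoplus_c\Q[v^{-1}]E^c$. For each $c$ there is a unique bar-invariant element $\cE^c\in E^c+v^{-1}\cL'$, and these elements form an $\cA$-basis of $\U_\cA$.
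\end{thm}

\begin{proof}
By \eqref{eq:lead}, $\vol(\m_c-E^c)=o(q^{-d(c)})$. So the first statement follows from Proposition \ref{prop:basis}. Lemma \ref{lem:bar} then gives $\cE^c$, with coefficients below the diagonal in $\cA\cap v^{-1}\Ai=v^{-1}\Q[v^{-1}]$. The $\cE^c$ form a bar-invariant basis of $\cL'$. Hence $v^{-1}\cL'$ has no nonzero bar-invariant element, which gives uniqueness.
\end{proof}

\section{Affine canonical bases}

\para{6.1} Let $\cR$ be the span of the elements $E_T*E_{\lambda\delta}$. These are regular, and every other $E^c$ vanishes on regular modules. So restriction to regular modules projects $\U$ onto $\cR$, and $\cR$ is the subalgebra of all regular elements of $\U$. By Lemma \ref{lem:vol}(3), the symbol is a surjective algebra homomorphism
$$\sigma:\cR\to\Sym,\qquad \sigma(E_T*E_{\lambda\delta})=\begin{cases}h_\lambda&\text{if }T=0,\\0&\text{otherwise.}\end{cases}$$

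A submodule of a regular module has defect at most $0$. Equality holds exactly when the submodule and the quotient are regular. So for $x\in\cR$, the components of $r(x)$ in $\U_\beta\otimes\U_\gamma$ all have $\partial\gamma\le0$. Let $r_0(x)$ be the sum of those with $\partial\gamma=0$. Then $r_0$ is multiplicative. Also $r_0(x)$ is the restriction of $r(x)$ to pairs of regular modules, so it lies in $\cR\otimes\cR$, and
$$(x,y*z)=(r_0(x),y\otimes z)\qquad(x,y,z\in\cR).$$
If $H'$ and $H''$ are square-free with no common summand, then $r_0(x)(H',H'')=x(H'\oplus H'')$. By \eqref{eq:sym} this says that $(\sigma\otimes\sigma)r_0=\Delta\sigma$.

Thus $\cJ=\ker\sigma$ is an ideal and a coideal of $\cR$. By adjointness its orthogonal complement $\cS$ in $\cR$ is closed under $r_0$ and $*$. By positive definiteness $\cR=\cJ\oplus\cS$, so $\sigma:\cS\to\Sym$ is an isomorphism of bialgebras. Write $f\mapsto\hat f$ for its inverse. The weights of $\cS$ are multiples of $\delta$, so the twist in (U1) is trivial on them.

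\begin{lem}\label{lem:form}
\begin{enumerate}
\item $(x*z,x'*z')=(x,x')(z,z')$ for $x,x'\in\cR^a$ and $z,z'\in\cS$.
\item The elements $\hat s_\lambda$ are almost orthonormal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The generators of $\cR^a$ are primitive for $r_0$ and lie in $\cJ$. So $r_0(x)\in x\otimes1+\cR^a\otimes\cJ$, and likewise for $x'$. Write $r_0(z)=\sum z_1\otimes z_2$ in $\cS\otimes\cS$. As $\cJ$ is an ideal orthogonal to $\cS$,
\begin{align*}
(x*z,x'*z')&=(r_0(x)r_0(z),x'\otimes z')=\sum(x*z_1,x')(z_2,z')\\
&=\sum(x,x')(z_1,1)(z_2,z')=(x,x')(z,z').
\end{align*}

(2) The element $\hat h_n$ equals $1$ on the square-free modules of dimension vector $n\delta$. It is also the orthogonal projection of the characteristic function $E_{n\delta}$ onto $\cS$. Hence, for modules of this dimension vector,
$$\vol\{\text{square-free modules}\}\le(\hat h_n,\hat h_n)\le(E_{n\delta},E_{n\delta})\le\vol\{\text{all modules}\}.$$
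Both ends tend to $1$ by Lemma \ref{lem:vol}(2). From $\Delta h_n=\sum h_i\otimes h_{n-i}$ we get
$$(\hat h_\lambda,\hat h_\mu)=\sum_{(n_{ij})}\prod_{i,j}(\hat h_{n_{ij}},\hat h_{n_{ij}}),$$
summed over the matrices over $\N$ with row sums $\lambda$ and column sums $\mu$. The limit is the number of these matrices, which is the usual scalar product of $h_\lambda$ and $h_\mu$ \cite[I.4, I.6]{M}. The Schur functions are orthonormal for that scalar product.
\end{proof}

\para{6.2} For $c=(P\oplus T\oplus I,\lambda)$, put
$$e^c=\lr P*E_T*\hat s_\lambda*\lr I.$$
These are the elements $e^c$ of \cite[9.4]{LXZ}. Indeed, there $E'_{n\delta}$ is the component of $E_{n\delta}$ orthogonal to the subalgebra generated by $\cR^a$ and the $E_{k\delta}$ with $k<n$. The Schur functions are then formed with the $nE'_{n\delta}$ as power sums. In weight $n\delta$ this subalgebra is spanned by products of elements of $\cR$ of smaller weight, so it is orthogonal to the primitive element $\hat p_n$. It contains every basis vector of $\cR$ of this weight except $E_{n\delta}$. Since $h_n-p_n/n$ is a polynomial in $h_1,\dots,h_{n-1}$, it contains $E_{n\delta}-\hat p_n/n$. Thus $nE'_{n\delta}=\hat p_n$.

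For $c=(M,\lambda)$ and $c'=(M',\lambda')$, write $c'\prec c$ if $d(c')>d(c)$, or if $M'=M$ and $\lambda'$ strictly dominates $\lambda$.

\begin{prop}\label{prop:e}
The $e^c$ form an almost orthonormal basis of $\U$, hence an $\Ai$-basis of $\cL$, and $\m_c\in e^c+\sum_{c'\prec c}\Q(v)e^{c'}$.
\end{prop}

\begin{proof}
By \eqref{eq:sum} and Lemma \ref{lem:form}(1),
$$(e^c,e^{c'})=(\lr P,\lr{P'})\,(E_T,E_{T'})\,(\hat s_\lambda,\hat s_{\lambda'})\,(\lr I,\lr{I'}).$$
So the $e^c$ are almost orthonormal. They are therefore independent, and they form a basis by counting.

Lemma \ref{lem:vol}(2) gives $\hat s_\lambda\sim_0s_\lambda^\circ$. So $e^c\sim_{d(c)}N(M,s_\lambda)$, exactly as in \eqref{eq:lead}. By Proposition \ref{prop:basis} and counting, the $e^c$ with $d(c)>d$ span the space of elements of volume $o(q^{-d})$ in each weight. Now $h_\lambda=\sum_\mu K_{\mu\lambda}s_\mu$, where the Kostka matrix is unitriangular for dominance. By \eqref{eq:lead}, the difference $\m_c-\sum_\mu K_{\mu\lambda}e^{(M,\mu)}$ has volume $o(q^{-d(c)})$. The last assertion follows.
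\end{proof}

\para{6.3} Let $\cE'^c$ be the element that Lemma \ref{lem:bar} attaches to the basis $\{e^c\}$.

\begin{thm}\label{thm:II}
\begin{enumerate}
\item The $\cE'^c$ form an almost orthonormal $\cA$-basis of $\U_\cA$, and
$$\cE'^c\in e^c+\sum_{c'\prec c}v^{-1}\Ai\,e^{c'}.$$
Moreover $\cE'^c$ is the only bar-invariant element of $\U_\cA$ congruent to $e^c$ modulo $v^{-1}\cL$.
\item $\{\cE'^c\mid c\in\cM\}$ is the canonical basis $\B$.
\item $\m_c\in\cE'^c+\sum_{c'\prec c}\N[v,v^{-1}]\,\cE'^{c'}$. Both $\{\m_c\}$ and $\{E^c\}$ are $\cZ$-bases of $\U_\cZ$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The first sentence follows from Lemma \ref{lem:bar}, Theorem \ref{thm:I} and Proposition \ref{prop:e}. A bar-invariant element of $\U_\cA\cap v^{-1}\cL$ has bar-invariant coefficients in $v^{-1}\Q[v^{-1}]$ with respect to the $\cE'^c$, so it is zero. This gives uniqueness.

(2) Assume by induction that $\cE'^{c'}\in\B$ for all $c'\prec c$, and write $\cE'^c=\sum_{b\in\B}a_bb$. The $a_b$ are bar-invariant and lie in $\cA\cap\Ai$, so they are rational numbers. Almost orthonormality gives
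$$a_b=\lim(\cE'^c,b),\qquad\sum_ba_b^2=1.$$
In particular $a_b=0$ when $b=\cE'^{c'}$ with $c'\prec c$. These $\cE'^{c'}$ span the same space as the $\m_{c'}$ with $c'\prec c$, and that space contains $\cE'^c-\m_c$. So for every other $b$, the number $a_b$ is the coefficient of $b$ in the monomial $\m_c$, and $a_b\in\N$ by (U3). Hence one $a_b$ equals $1$ and the others vanish. Thus $\cE'^c\in\B$. A basis contained in $\B$ is all of $\B$.

(3) The expansion of $\m_c$ follows from (2) and (U3), and it shows that $\{\m_c\}$ is a $\cZ$-basis. The $E^c$ lie in $\U_\cZ$ and are unitriangular with respect to the $\m_c$, so they form a $\cZ$-basis too.
\end{proof}

\para{6.4} In the arXiv version of \cite[9.4]{LXZ}, the coefficients in Theorem \ref{thm:II}(1) are said to lie in $v^{-1}\Q[v^{-1}]$. This would imply $e^c\in\U_\cA$, which fails in general.

Take $Q$ of type $\tilde A_2$. It has one non-homogeneous tube, of rank $2$, with quasi-simples $X_1,X_2$. The space $\cJ_\delta$ is spanned by the characteristic functions of the two sets $\{X_j[2],\,X_1\oplus X_2\}$. The function $E_\delta$ equals $1$ on one of the $X_j[2]$ and $0$ on the other two modules. Orthogonality to $\cJ_\delta$ forces $\hat s_{(1)}$ to take a common value $y$ on both $X_j[2]$ and the value $-(q-1)y$ on $X_1\oplus X_2$. The condition $\hat s_{(1)}-E_\delta\in\cJ_\delta$ then reads $2y+(q-1)y=1$. So $y=1/(q+1)$, and $e^{(0,(1))}=\hat s_{(1)}$ does not lie in $\U_\cA$.

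The coefficients must therefore be taken in $\Ai$, and $\cL$ must be taken inside $\U$ rather than $\U_\cA$. With this reading, Theorems 9.4.5 and 9.4.7 of \cite{LXZ} are Theorem \ref{thm:II}(1) and (2).

\end{document}
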